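\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
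\newtheorem*{teointro}{Theorem}

\title[Stable Ulrich bundles on surfaces in $\PP^3$]{Stable Ulrich bundles on surfaces of degree at most nine in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nonsingular surface $X\subset\PP^3$ of degree $3\le d\le 8$ carries stable Ulrich bundles of every rank $r\geq 2$ such that $r(d-1)$ is even. In degree $9$ the same is true for all even $r$ and all $r\geq 29$. Apart from a finite list of pairs $(d,r)$ with $d=8,9$, we obtain a smooth open subset of the moduli space, of the expected dimension, consisting of unobstructed Ulrich bundles. This extends a theorem of Casanellas and Hartshorne on cubic surfaces. In degree $d\geq 10$ no Ulrich bundle of rank $\geq 6$ is unobstructed.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset \PP^3$ be a nonsingular surface of degree $d$, with hyperplane class $H$. A vector bundle $\EE$ of rank $r$ on $X$ is an \emph{Ulrich bundle} if it has a resolution
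$$0\lra \OO_{\PP^3}(-1)^{dr}\lra \OO_{\PP^3}^{dr}\lra \EE\lra 0 .$$
Such a bundle expresses the $r$-th power of the equation of $X$ as a linear determinant. Although there are projective surfaces without Ulrich bundles \cite{An}, a hypersurface always has one, of some large rank \cite{HUB}. The problem is then to decide which ranks occur, whether the bundles can be taken stable, and what their moduli spaces look like. One restriction is immediate. If $\EE$ is \emph{orientable}, that is, if $c_1(\EE)\in\ZZ H$, then $c_1(\EE)=\frac12r(d-1)H$, so $r(d-1)$ is even.

For $d=3$, Casanellas and Hartshorne \cite[5.7]{CH1} showed that on every nonsingular cubic, and for every $r\geq2$, the stable orientable Ulrich bundles make up a nonempty smooth open subset of dimension $r^2+1$ of the moduli space. In \cite{CH2} they gave a second proof and treated all first Chern classes. For $d=4$, rank two bundles were found on every nonsingular quartic in \cite{CKM}, and stable bundles of all even ranks were obtained by Coskun \cite{Co} for Picard number one and by Faenzi \cite{Fa} in general. In higher degree, Beauville and Schreyer \cite{Be} proved that a general surface has an Ulrich bundle of rank two exactly when $d\le 15$. Rank three on a general quintic is singled out in the introduction of \cite{CH2} as the first open case for surfaces.

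Our purpose is to treat the higher ranks on \emph{all} nonsingular surfaces of degrees $5$ to $9$. These surfaces are of general type, so the obstruction space $\Ext^2(\EE,\EE)$ never vanishes. We say that $\EE$ is \emph{unobstructed} if the trace map $\Ext^2(\EE,\EE)\to H^2(\OO_X)$ is injective. The main result, Theorem \ref{mainteo}, is the following.

\begin{teointro}
Let $X\subset\PP^3$ be a nonsingular surface of degree $3\le d\le 9$ over an algebraically closed field of any characteristic. Let $r\geq2$ be such that $r(d-1)$ is even. If $d=9$, assume that $r$ is even or that $r\geq 29$.
\begin{itemize}
\item[a)] There are $\mu$-stable Ulrich bundles of rank $r$ on $X$ with
$$c_1=\tfrac12 r(d-1)H,\qquad c_2=\tfrac18 r(r-1)d(d-1)^2+\tfrac1{24}rd(d^2-1).$$
\item[b)] Except possibly when $d=8$ and $4\le r\le 16$, or $d=9$ and $4\le r\le 28$, the unobstructed ones form a nonempty smooth open subset of the moduli space $M^s_X(r;c_1,c_2)$ of stable bundles. Its dimension is given by the table
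$$\begin{array}{c|ccccccc}
d&3&4&5&6&7&8&9\\ \hline
\dim&r^2+1&3r^2+2&5r^2+5&\frac{13}2r^2+11&7r^2+21&6r^2+36&3r^2+57
\end{array}$$
\end{itemize}
\end{teointro}

The bound on the degree is optimal for b): when $d\geq10$, no Ulrich bundle of rank $\geq 6$ is unobstructed (Proposition \ref{sharp}). For $d\le 8$, part a) gives all the ranks that an orientable Ulrich bundle can have. We do not know whether a) holds for $d=9$ and odd $r\le 27$, nor whether b) holds in the excluded cases. We make no claim about irreducibility.

The bundles are obtained by deforming kernels of maps from a vector bundle onto a sum of skyscraper sheaves. This way of producing bundles goes back to Gieseker \cite{Gi} and Artamkin \cite{Ar2}, and Faenzi \cite{Fa} applied it to Ulrich bundles on K3 surfaces. In our situation the kernel is in general obstructed, and the points must satisfy a balancing condition. This is the algebraic counterpart of the constraint in the gluing construction of Taubes \cite{Ta} and Donaldson \cite{Do}. The main work is to satisfy it, transversally and on an arbitrary $X$, with the small number of points that an Ulrich bundle allows.

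Section 2 fixes the notation and proves the bound on the degree. Section 3 contains the smoothing criterion. In section 4 we cut $X$ with rational curves to find the sets of points that we need, and in section 5 we use them to construct unobstructed stable Ulrich bundles. Section 6 obtains the remaining even ranks by deforming symplectic bundles.

\section{Generalities on Ulrich bundles}

Throughout, $k$ is an algebraically closed field, $R=k[x_0,\dots,x_3]$, and $X\subset\PP^3$ is a nonsingular surface of degree $d\geq3$. We put
$$\omega=\OO_X(d-4),\qquad p=h^0(\omega)=\binom{d-1}{3},\qquad \kappa=\frac{d(d^2-1)}{12}-p-1 .$$
Thus $\kappa=-\frac1{12}d(d^2-12d+23)$, which is positive exactly for $d\le 9$. We have $H^1(\OO_X)=0$, so line bundles on $X$ are rigid, and $H^0(\OO_X(e))=R_e$ for $e<d$. The fibre of a sheaf $\FF$ at a point $z$ is written $\FF|_z$.

A vector bundle $\EE$ is Ulrich if and only if $\EE(-1)$ and $\EE(-2)$ have no cohomology \cite[2.1]{ESW}. These are the normalized globally generated Ulrich bundles of \cite{CH1}. Stability means Gieseker stability with respect to $H$. An Ulrich bundle is semistable, and if it is stable then it is $\mu$-stable \cite[2.9]{CH2}.

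By Serre duality, $\EE$ is unobstructed if and only if every element of $\Hom(\EE,\EE\otimes\omega)$ is \emph{scalar}, that is, lies in $H^0(\omega)\cdot\mathrm{id}$. At a stable unobstructed bundle the moduli space is smooth \cite[\S4.5]{HL}, of dimension
\begin{equation}\label{dim}
\dim\Ext^1(\EE,\EE)=1+p-\chi(\EE,\EE).
\end{equation}

\begin{lema}\label{crit}
A vector bundle $\EE$ with $\chi(\EE(-1))=\chi(\EE(-2))=0$, $H^0(\EE(-1))=0$ and $\Hom(\EE,\OO_X(d-2))=0$ is Ulrich.
\end{lema}
\begin{proof}
The last condition is dual to $H^2(\EE(-2))=0$. Hence $H^0$ and $H^2$ vanish for both $\EE(-1)$ and $\EE(-2)$, and then so does $H^1$.
\end{proof}

\begin{lema}\label{chi}
Let $\EE,\EE'$ be Ulrich bundles of ranks $r,r'$. Put $D=c_1(\EE)-\frac12r(d-1)H$ and define $D'$ likewise. Then $D.H=0$ and $\chi(\EE,\EE')=-\kappa rr'-D.D'$. If $\EE$ is orientable, then $D=0$ and $c_2(\EE)$ has the value stated in the introduction.
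\end{lema}
\begin{proof}
The linear resolution gives $\chi(\EE(n))=rd\binom{n+2}{2}$. By Riemann--Roch, this means that $D.H=0$ and
$$\operatorname{ch}(\EE)\,e^{-(d-1)H/2}=\left(r,\ D,\ -\tfrac1{24}rd(d^2-1)\right).$$
All the assertions follow from this, using Riemann--Roch once more for $\EE^\vee\otimes\EE'$.
\end{proof}

\begin{prop}\label{sharp}
If $d\geq 10$, no Ulrich bundle of rank $r\geq 6$ on $X$ is unobstructed.
\end{prop}
\begin{proof}
Since $p>0$, an unobstructed bundle $\EE$ is simple, so \eqref{dim} holds for it. If $\EE$ is Ulrich, then $D^2\le0$ by the Hodge index theorem, and Lemma \ref{chi} gives $\kappa r^2+p+1\geq0$. But for $d\geq 10$ and $r\geq6$,
$$\kappa r^2+p+1\le 36\kappa+p+1=-\tfrac{d}{6}\,(17d^2-210d+403)<0. \qedhere$$
\end{proof}

By a \emph{deformation} of a sheaf $\FF$ we mean a coherent sheaf on $X\times\Spec k[[t]]$, flat over $k[[t]]$, with special fibre $\FF$. It has a first order class in $\Ext^1(\FF,\FF)$. Its \emph{general fibre} is the fibre over an algebraic closure of $k((t))$, and has the same determinant and Hilbert polynomial as $\FF$. Our theorem asserts that certain open subschemes of a moduli scheme of finite type over $k$ are nonempty. This can be checked over any algebraically closed extension of $k$, so we enlarge $k$ without comment whenever we pass to a general fibre.

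\section{Smoothing elementary modifications}

Let $\GG$ be a vector bundle of rank $r\geq2$ on $X$, and let $\Phi=\Hom(\GG,\GG\otimes\omega)$. We fix a linear form that does not vanish at the points under consideration, and use it to trivialize $\omega$ and the other sheaves $\OO_X(n)$ on an open set $X^\circ$.

Let $P_\GG$ be the nonsingular variety of triples $(z,v,u)$, where $z\in X^\circ$, $v$ is a nonzero linear form on $\GG|_z$, and $u\in\ker v$. Each $\ffi\in\Phi$ defines a function $v(\ffi(z)u)$ on $P_\GG$, which is zero when $\ffi$ is scalar. Trivialize $\GG$ near $z$ and regard $u,v$ as constant. Then $(z,v,u)$ is a critical point of this function if and only if, for some $\lambda\in k$,
\begin{equation}\label{stat}
v\ffi(z)=\lambda v,\qquad \ffi(z)u=\lambda u,\qquad v\ffi u\in\mathfrak m_z^2 .
\end{equation}

\begin{defi}
A \emph{marking} of $\GG$ is a finite set of triples $(z,v_z,u_z)\in P_\GG$ with distinct points $z$. An element $\ffi\in\Phi$ is \emph{stationary} if it satisfies \eqref{stat} at each of these triples. The marking is
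\begin{itemize}
\item \emph{full} if all the $u_z$ are nonzero;
\item \emph{balanced} if $\sum_z v_z(\ffi(z)u_z)=0$ for all $\ffi\in\Phi$;
\item \emph{regular} if every stationary $\ffi$ is scalar.
\end{itemize}
\end{defi}

The sum in this definition gives a morphism
$$\beta:P_\GG^{\,n}\lra (\Phi/H^0(\omega))^\vee .$$
The balanced markings with $n$ points are its zeros, and the stationary elements form the annihilator of the image of $d\beta$. In particular a marking is regular if and only if $\beta$ is smooth there.

To a marking we attach the exact sequence
$$0\lra\FF\lra\GG\stackrel{v}{\lra}\TT=\textstyle\bigoplus_z k(z)\lra0$$
and its class $\eps\in\Ext^1(\TT,\FF)$. We call $\FF$ the \emph{kernel} of the marking. Since $\GG=\FF^{\vee\vee}$, we have $\Hom(\FF,\FF\otimes\omega)\subset\Phi$. Serre duality gives isomorphisms $\Ext^2(\TT,\mathcal M)\cong\bigoplus_z\mathcal M|_z$, functorial in the coherent sheaf $\mathcal M$. The \emph{residue} of $\xi\in\Ext^1(\FF,\FF)$ is the image of the Yoneda product $\xi\eps\in\bigoplus_z\FF|_z$ in $\bigoplus_z\GG|_z$. A \emph{smoothing} of a full marking is a deformation of $\FF$ whose first order class has residue $u=(u_z)$.

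\begin{lema}\label{local}
Suppose that $\xi$ has residue $u$. If $\ffi\in\Hom(\FF,\FF\otimes\omega)$ satisfies $(\ffi\xi-\xi\ffi)\eps=0$, then $\ffi$ is stationary.
\end{lema}
\begin{proof}
At a marked point $z$, the map $\ffi$ induces a scalar $\lambda$ on $\GG/\FF$. So $v_z\ffi(z)=\lambda v_z$, and $\ffi\eps=\lambda\eps$ on the summand $k(z)$. The hypothesis therefore says that $\ffi-\lambda$ kills the component of $\xi\eps$ in $\FF|_z$.

Choose a local basis $e_1,\dots,e_r$ of $\GG$ with $v_z=e_1^*$, so that the stalk of $\FF$ is
$$\FF_z=\mathfrak m_ze_1\oplus\OO_ze_2\oplus\dots\oplus\OO_ze_r .$$
The component of $\xi\eps$ is represented by $u_z+ge_1$ with $g\in\mathfrak m_z$. As $(\ffi-\lambda)e_1\in\FF_z$, we obtain $(\ffi-\lambda)u_z\in\mathfrak m_z\FF_z$. This gives the last two conditions in \eqref{stat}.
\end{proof}

\begin{prop}\label{smoothing}
A full, balanced and regular marking has a smoothing.
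\end{prop}
\begin{proof}
We first find a class with residue $u$. In the exact sequence
$$\Ext^1(\FF,\GG)\lra\Ext^2(\TT,\GG)\lra\Ext^2(\GG,\GG)=\Phi^\vee$$
the element $u$ maps to zero, because the marking is balanced. So $u=\xi'\eps$ with $\xi'\in\Ext^1(\FF,\GG)$. Since $\Ext^1(\GG,\TT)=0$, right multiplication by $\eps$ is an injection
\begin{equation}\label{inj}
\Ext^1(\FF,\TT)\hookrightarrow\Ext^2(\TT,\TT).
\end{equation}
Now $v\xi'\eps=(v_z(u_z))_z=0$, so $v\xi'=0$. Hence $\xi'$ comes from a class $\xi\in\Ext^1(\FF,\FF)$, which has residue $u$.

Let $\Ext^2(\FF,\FF)_0$ be the kernel of the trace. For any $\xi$ with residue $u$, the map
\begin{equation}\label{surj}
\Hom(\FF,\TT)\lra\Ext^2(\FF,\FF)_0,\qquad \alpha\longmapsto \xi(\eps\alpha)+(\eps\alpha)\xi
\end{equation}
is surjective. Indeed, suppose that $\ffi\in\Hom(\FF,\FF\otimes\omega)$ annihilates its image. The trace is graded symmetric, so $\tr((\ffi\xi-\xi\ffi)\eps\alpha)=0$ for all $\alpha$. By Serre duality $(\ffi\xi-\xi\ffi)\eps=0$. Then $\ffi$ is stationary by Lemma \ref{local}, hence scalar.

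Recall how obstructions are computed \cite[2.A]{HL}. If $(I^\bullet,\partial)$ is an injective resolution of $\FF$, a deformation modulo $t^{n+1}$ is given by a differential $\partial+t\partial_1+\dots+t^n\partial_n$, where $\partial_1$ represents the first order class. The obstruction to extending it one step is the class of $\sum_{i=1}^n\partial_i\partial_{n+1-i}$. The trace of this class is the obstruction to extending the determinant (\cite{Ar1}, cf.\ \cite[4.5.3]{HL}), which vanishes because line bundles on $X$ are rigid. So all obstructions lie in $\Ext^2(\FF,\FF)_0$.

The first obstruction is $\xi^2$. By \eqref{surj} there is $\eta=\eps\alpha$ with $\xi\eta+\eta\xi=-\xi^2$. The algebra $\Ext^*(\TT,\TT)$ is a product of exterior algebras, so $(\alpha\eps)^2=0$. By \eqref{inj} we get $\alpha\eps\alpha=0$, and hence $\eta^2=0$. Thus $(\xi+\eta)^2=0$. Since $\eta$ has residue zero, we may replace $\xi$ by $\xi+\eta$ and assume that $\xi^2=0$.

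For $n\geq2$, adding to $\partial_n$ a cocycle of class $\eta$ changes the obstruction by $\xi\eta+\eta\xi$. By \eqref{surj} we can make it vanish. Inductively we obtain a formal deformation with first order class $\xi$, and Grothendieck's existence theorem gives the smoothing.
\end{proof}

\begin{prop}\label{fibre}
Let $\EE$ be the general fibre of a smoothing of a full marking, and let $\LL$ be a line bundle on $X$. Then
\begin{itemize}
\item[a)] $\EE$ is locally free;
\item[b)] $\dim\Hom(\EE,\LL)\le\dim\{\sigma\in\Hom(\GG,\LL)\mid\sigma(u_z)=0\text{ for all }z\}$;
\item[c)] $\dim\Hom(\EE,\EE\otimes\omega)$ is at most the dimension of the space of stationary elements.
\end{itemize}
\end{prop}
\begin{proof}
a) Let $x,y$ be local parameters at a marked point $z$. In the basis used in Lemma \ref{local}, $\FF_z$ is the cokernel of $(y,-x,0,\dots,0):\OO_z\to\OO_z^{r+1}$. The smoothing $\widetilde\FF$ is then locally the cokernel of $(y,-x,0,\dots,0)+tw$. Up to a nonzero constant, the values at $z$ of the last $r-1$ entries of $w$ are the coordinates of $u_z$, so one of these entries is a unit. The entries of the presentation therefore generate the ideal $(x,y,t)$. Thus the locus where $\widetilde\FF$ is not locally free meets the special fibre only in isolated points of that locus. By properness it misses the general fibre.

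b), c) The $k[[t]]$-modules $\Hom(\widetilde\FF,\LL)$ and $\Hom(\widetilde\FF,\widetilde\FF\otimes\omega)$ are free of finite rank, and their reductions modulo $t$ embed in $\Hom(\FF,\LL)=\Hom(\GG,\LL)$ and $\Hom(\FF,\FF\otimes\omega)$. Elements $\sigma,\ffi$ of the images extend to first order, so $\sigma\xi=0$ and $\ffi\xi=\xi\ffi$. Multiply by $\eps$ and use Lemma \ref{local}.
\end{proof}

\begin{cor}\label{recipe}
Suppose that $\GG$ has a full, balanced and regular marking with $n$ points, where $n=\chi(\GG(-1))=\chi(\GG(-2))$, and that
\begin{itemize}
\item[(U1)] no nonzero section of $\GG(-1)$ is killed by all the $v_z$;
\item[(U2)] no nonzero map $\GG\to\OO_X(d-2)$ kills all the $u_z$;
\item[(U3)] the kernel $\FF$ is stable.
\end{itemize}
Then $X$ carries an unobstructed stable Ulrich bundle with the rank and determinant of $\GG$.
\end{cor}
\begin{proof}
Let $\EE$ be the general fibre of a smoothing. By Proposition \ref{fibre} it is an unobstructed bundle with $\Hom(\EE,\OO_X(d-2))=0$. It is stable and has $H^0(\EE(-1))=0$, since these are open conditions satisfied by $\FF$. Now apply Lemma \ref{crit}.
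\end{proof}

\section{Sets of points on the surface}

From now on $4\le d\le 9$. We call the integers $\lfloor\frac{d-1}2\rfloor$ and $\lceil\frac{d-1}2\rceil$ the \emph{levels} of $X$. To a level $a$ we attach the number $n_a=\binom{a+2}3+\binom{a+1}3$ and a number $f_a$, as follows:
$$\begin{array}{c|cccc}
a&1&2&3&4\\ \hline
n_a&1&5&14&30\\
f_a&1&2&3&1\\
n_a-f_a&0&3&11&29
\end{array}$$
In the next section each summand $\OO_X(a)$ of a split bundle will account for $n_a$ marked points. Of these, $f_a$ will be general, and the others are supplied by the following proposition. We say that a form $s$ \emph{vanishes doubly} at $y\in X$ if $s|_X\in\mathfrak m_y^2$.

\begin{prop}\label{points}
Let $a_1,\dots,a_r$ be levels of $X$. There are pairwise disjoint sets $Y_j\subset X$, of $n_{a_j}-f_{a_j}$ points, with the following properties, in which $Y=Y_j$ and $a=a_j$.
\begin{itemize}
\item[(i)] There are constants $c_y\neq0$ with $\sum_{y\in Y}c_ys(y)=0$ for all $s\in R_{2a-3}$.
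\item[(ii)] No nonzero form of degree $2a-3$ vanishes doubly at all points of $Y$.
\item[(iii)] $h^0(\JJ_Y(a-1))\le f_a$.
\item[(iv)] For $j\neq l$, no nonzero form of degree $a_j+a_l-3$ vanishes on $Y_j\cup Y_l$.
\item[(v)] If $a\geq2$, no effective divisor of degree $\le a$ on $X$ contains $Y$.
\end{itemize}
Moreover, each set of level $3$ lies on a twisted cubic.
\end{prop}

\begin{proof}
For $a=1$ we take $Y=\emptyset$. For the other levels we first construct sets satisfying (ii)--(v). They satisfy (i) if $a\le 3$, and we then move the sets of level $4$ to obtain (i) as well.

\emph{Step 1: the choice of points.} For $a=2,3,4$, let $T$ be a line, a twisted cubic, or a nonsingular rational quartic lying on a nonsingular cubic surface $S$, respectively. The quartic lies on a unique quadric $Q$, which is nonsingular and on which it has type $(1,3)$; it follows that $h^0(\JJ_T(3))=7$. In each case the ideal sheaf of $T$ in $\PP^3$ is $(a-1)$-regular. We use the same letter for a surface and its equation.

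Take independent general translates $T_j$ (and $S_j,Q_j$) of these under $PGL_4$. This group is transitive on points with a tangent line, and on points with a tangent plane. A dimension count, valid in any characteristic, then shows that $T_j$ and $S_j$ meet $X$ transversally. Moreover the $T_j$ are pairwise disjoint, and $S_j$ contains no point of $T_l\cap X$ for $l\neq j$. The curve $\Gamma_j=S_j\cap X$ is nonsingular and irreducible. As $d\geq8$ when $4$ is a level, a form of degree $\le5$ vanishing on $\Gamma_j$ is a multiple of $S_j$.

We drop the index $j$. Choose a set $Y^0$ of $(2a-3)\deg T+2$ points in $T\cap X$, that is, of $3$, $11$ or $22$ points. For $a=2,3$ put $Y=Y^0$. For $a=4$ put $Y=Y^0\cup Y^1$, where $Y^1$ consists of seven general points of $\Gamma$; these are not on $Q$. Any $e+2$ distinct points of $\PP^1$ satisfy a linear relation on forms of degree $e$ with all coefficients nonzero. Hence $Y^0$ satisfies (i).

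\emph{Step 2: properties (ii), (iii) and (v).} A form of degree $a-1$ vanishing on $Y^0$ contains $T$. This gives (iii) for $a=2,3$. For $a=4$, the cubics through $T$ restrict to a space of dimension $6$ on $\Gamma$, so $S$ is the only cubic through $Y$.

Since $T\not\subset X$ is cut out by forms of degree $a-1$, a divisor of degree $\le a$ on $X$ meets $T$ in at most $a(a-1)<|Y^0|$ points. This proves (v).

Let $s\in R_{2a-3}$ vanish doubly at the points of $Y^0$. Then $s$ contains $T$. By transversality its partial derivatives vanish on $Y^0$, and hence on $T$, so $s$ is singular along $T$. For $a=2$ this forces $s=0$. For $a=3$, $s$ contains all secant lines of $T$, so again $s=0$. For $a=4$, a divisor of type $(5,5)$ on $Q$ cannot contain $2T$, so $Q$ divides $s$. Thus the quintics vanishing doubly on $Y^0$ are exactly those in
$$N=Q\cdot H^0(\JJ_T(3)),\qquad \dim N=7 .$$
The only elements of $N$ that vanish on $Y^1$ are the multiples of $QS$, and $QS$ does not vanish doubly there. This proves (ii).

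\emph{Step 3: property (iv).} Consider two of our sets $Y,Y'$, of levels $a\geq a'$, with curves $T,T'$. Note that $a-a'\le1$. The case $a'=1$ is trivial.

If $a,a'\in\{2,3\}$, a form of degree $a+a'-3$ through $Y\cup Y'$ contains $T\cup T'$. These are disjoint arithmetically Cohen--Macaulay curves. The tensor product of the minimal free resolutions of $R/I_T$ and $R/I_{T'}$ has length $4$ and homology of finite length, so it is acyclic by the acyclicity lemma. Hence $\operatorname{Tor}_1^R(R/I_T,R/I_{T'})=0$, that is, $I_T\cap I_{T'}=I_TI_{T'}$. This ideal is generated in degree $a+a'-2$, as required.

In the remaining cases we use the fact that if two disjoint subschemes have $m$-regular and $m'$-regular ideal sheaves, the ideal sheaf of their union is $(m+m')$-regular \cite{Si}.

If $(a,a')=(4,3)$, this gives $H^1(\JJ_{T\cup T'}(4))=0$. The quartics through $Y^0\cup Y'$, which contain $T$, therefore form a space of dimension $35-17-11=7$. It contains no nonzero multiple of $S$, because $Y'$ is disjoint from $S$ and does not lie in a plane. So no nonzero element of it vanishes at seven general points of $\Gamma$.

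If $(a,a')=(4,4)$, the space $J$ of quintics through $T\cup T'$ has dimension $56-42=14$. The only elements of $J$ vanishing on $\Gamma$ are the multiples of $SQ'$, and similarly for $\Gamma'$; none but zero vanishes on both. So the evaluations at points of $\Gamma$ span a subspace of dimension $13$ of $J^\vee$, as do those at points of $\Gamma'$, and together they span $J^\vee$. Rado's theorem \cite{Ra} says that finitely many subsets of a vector space admit linearly independent representatives if any $i$ of them span a space of dimension $\geq i$. Apply it to seven copies of each of these two sets. We find that seven general points on each of $\Gamma,\Gamma'$ impose $14$ conditions on $J$.

These are finitely many nonempty open conditions on the irreducible variety $\prod_j\Gamma_j^7$, so they hold simultaneously.

\emph{Step 4: property (i) in level $4$.} Write $R_5=N\oplus N'$. For a function $\rho$ with values in $R_5^\vee$, denote its restrictions to the two summands by $\rho_N$ and $\rho'$. Put $A=(X^\circ\times\Aa^1)^{22}$ and $B=(X^\circ\times\Aa^1)^{7}$, and define
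$$\rho:A\to R_5^\vee,\quad \rho=\sum_{i=1}^{22} c_i\ev_{y_i},\qquad\qquad \theta:B\to R_5^\vee,\quad \theta=\sum_{i=1}^7 b_i\ev_{z_i}.$$

The set $Y^0$ with its relation is a zero $w_0\in A$ of $\rho$. The annihilator of the image of $d\rho$ at $w_0$ consists of the quintics vanishing doubly on $Y^0$, so it is $N$. Therefore $d\rho_N=0$ at $w_0$, while $\rho'$ is smooth there. Thus $V_0=\{\rho'=0\}$ is smooth of dimension $66-49=17$ at $w_0$. On the other hand, we can move $T$ in the $16$-dimensional family of rational quartics, follow the $22$ transversal intersection points, and rescale the relation. The points determine the curve, so this gives a $17$-dimensional family of zeros of $\rho$ through $w_0$. Hence $\rho$ vanishes on $V_0$ near $w_0$.

The space $N$ restricts to a space of dimension $6$ on $\Gamma$. So the seven general points $Y^1$ satisfy a relation on $N$ with all coefficients nonzero. This is a zero $w_1\in B$ of $\theta_N$, and $\theta_N$ is smooth at $w_1$ by (ii).

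Now put $\sigma=\rho+t\theta$ on $A\times B\times\Aa^1$, and work near $(w_0,w_1,0)$. The scheme $V=\{\sigma'=0\}$ is smooth over the $t$-line, and its fibre over $t=0$ is $V_0\times B$. As $\sigma_N$ vanishes on this fibre, we have $\sigma_N=t\tau$ on $V$, for a morphism $\tau:V\to N^\vee$. Differentiating along a tangent vector of $V$ with $dt=1$, and using $d\rho_N=0$ at $w_0$, we find that $\tau=\theta_N$ on $\{w_0\}\times B\times\{0\}$. So $(\tau,t):V\to N^\vee\times\Aa^1$ vanishes and is smooth at $(w_0,w_1,0)$.

Consequently $\{\tau=0\}$ contains an irreducible curve through this point on which $t$ is not constant. Its general point gives $29$ distinct points satisfying (i). Disjointness and (ii)--(v) are open conditions; for (v) this is because the effective divisors of bounded degree are parametrized by a projective scheme. They are therefore preserved when each set of level $4$ is moved generically along such a curve.
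\end{proof}

\section{Unobstructed stable Ulrich bundles}

Let $\pi$ be a permutation of $\{1,\dots,r\}$ without fixed points, and let $a_1,\dots,a_r$ be levels with $a_j+a_{\pi(j)}=d-1$. Take sets $Y_j$ as in Proposition \ref{points}, and put
$$\GG=\bigoplus_{j=1}^r\OO_X(a_j)\,e_j .$$
The \emph{basic marking} of $\GG$ consists of the triples $(y,\,e_j^*,\,c_ye_{\pi(j)})$ with $y\in Y_j$. We write an element $\ffi\in\Phi$ as a matrix of forms $\ffi_{jl}=e_j^*\ffi e_l$.

\begin{lema}\label{basic}
The following hold.
\begin{itemize}
\item[a)] The basic marking is full and balanced. Its stationary elements are the diagonal matrices such that $\ffi_{jj}-\ffi_{\pi(j)\pi(j)}$ vanishes on $Y_j$ for all $j$.
\item[b)] The sections of $\GG(-1)$ killed by all the $v_y$ form a space of dimension at most $\sum f_{a_j}$. So do the maps $\GG\to\OO_X(d-2)$ that kill all the $u_y$.
\item[c)] $\chi(\GG(-1))=\chi(\GG(-2))=\sum n_{a_j}$.
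\end{itemize}
\end{lema}
\begin{proof}
a) If $l=\pi(i)$, the entry $\ffi_{jl}$ has degree $a_j-a_l+d-4=a_j+a_i-3$. In particular $\ffi_{j\pi(j)}$ has degree $2a_j-3$, so the marking is balanced by \ref{points}(i). Let $\ffi$ be stationary and let $j\ne l=\pi(i)$. By \eqref{stat}, $\ffi_{jl}$ vanishes on $Y_j\cup Y_i$, and it vanishes doubly on $Y_j$ if $i=j$. So it is zero, by \ref{points}(iv) or (ii). For a diagonal matrix, \eqref{stat} is the stated condition.

b) The $j$-th component of a section, and the value of a map on $e_{\pi(j)}$, are forms of degree $a_j-1$ that must vanish on $Y_j$. Apply \ref{points}(iii).

c) This follows from $\chi(\OO_X(e))=\binom{e+3}{3}+\binom{d-1-e}{3}$ and $a_j+a_{\pi(j)}=d-1$.
\end{proof}

We begin with odd degree. We take for $\pi$ a cycle, and use the remaining points to eliminate the stationary elements.

\begin{teo}\label{odd}
Let $d\in\{5,7\}$ and $r\geq2$, or let $d=9$ and $r=2$ or $r\geq29$. Then $X$ carries an unobstructed stable orientable Ulrich bundle of rank $r$.
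\end{teo}
\begin{proof}
Write $d=2a+1$ and $f=f_a$. Take $\GG=\OO_X(a)^r$ and $\pi(j)=j+1$ modulo $r$. Let $W_j$ be the space of forms of degree $d-4=2a-3$ vanishing on $Y_j$. In each of the three degrees $|Y_j|-1=p/2$, so $\dim W_j\geq p/2$ by \ref{points}(i). Since $W_j\cap W_l=0$ for $j\neq l$, we have $\dim W_j=p/2$, which is $2$, $10$ or $28$. Setting $w_j=\ffi_{jj}-\ffi_{j+1,j+1}$ identifies the stationary elements of the basic marking, modulo scalars, with
$$W=\Big\{(w_1,\dots,w_r)\in\bigoplus W_j\ \Big|\ \sum w_j=0\Big\}.$$
Let $z_1,\dots,z_{fr}$ be general points of $X$.

\emph{Step 1: no nonzero element of $W$ vanishes at $fr-1$ of the $z_i$.} If $r=2$ then $W=0$, and if $fr-1\geq p/2$ the assertion is clear. This leaves only $d=7$, $r=3$, where $\dim W=10$ and $fr-1=8$. It suffices to show that a general point imposes two conditions on any subspace $W'\subset W$ of dimension $\geq8$. For then two points reduce the dimension to $6$, and six more reduce it to zero.

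Suppose not. For $w,w'\in W'$ the sextic $w_1w_2'-w_2w_1'$ vanishes on $X$, so it is zero. A nonzero element of $W$ has $w_1,w_2\neq0$. Hence there are fixed coprime forms $q_1,q_2$, of some degree $e$, such that each $w\in W'$ has $(w_1,w_2)=(gq_1,gq_2)$ for a form $g$ of degree $3-e$. The case $e=0$ contradicts $W_1\cap W_2=0$. If $e=1$, then $g$ is a quadric containing the twisted cubic through $Y_1$, so $\dim W'\le3$. If $e\geq2$, then $\dim W'\le 4$. In all cases we have a contradiction.

\emph{Step 2: the choice of vectors.} Consider the matrices $(\delta_{ij})$, with $1\le i\le fr$ and $1\le j\le r$, such that
\begin{equation}\label{delta}
\sum_j\delta_{ij}=0\ \text{ for all }i,\qquad \sum_{i,j}\delta_{ij}\,\ffi_{jj}(z_i)=0\ \text{ for all }\ffi\in W .
\end{equation}
By Step 1 and duality, every linear form on $W$ can be expressed as in the second sum using any $fr-1$ of the rows, each with sum zero. So any single row with sum zero can be completed to a solution of \eqref{delta}. A general solution therefore has all $\delta_{ij}\neq0$, and we fix one.

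For $v_i=\sum_j v_{ij}e_j^*$ with all $v_{ij}\ne0$, put $u_i'=\sum_j(\delta_{ij}/v_{ij})e_j$. Then $v_i(u_i')=0$. The map $(v_i)\mapsto(u'_i)$ is birational, so we may take both families to be general. Evaluation at a general point against a general vector or covector cuts a nonzero space of sections down by one dimension. By Lemma \ref{basic} b), the $v_y$ and $v_i$ together satisfy (U1), and the $u_y$ and $u_i'$ together satisfy (U2). We may also assume that any $r$ of the $v_i$ are linearly independent. Let $\mathbf m_0$ be the basic marking together with the triples $(z_i,v_i,0)$. It has $rn_a$ points.

\emph{Step 3: the kernel $\FF$ of $\mathbf m_0$ is stable.} It is $\mu$-semistable, and its saturated subsheaves of the same slope are the sheaves $\FF\cap(U\otimes\OO_X(a))$, for subspaces $U\subset k^r$. Let $0<s=\dim U<r$. The colength of this subsheaf in $U\otimes\OO_X(a)$ is the number of marked points with $v_z|_U\neq0$. We must show that this number exceeds $sn_a=s|Y_1|+sf$.

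If $U$ is a coordinate subspace, all the $z_i$ count, and the number is $s|Y_1|+rf$. Otherwise at least $s+1$ of the $e_j^*$ are nonzero on $U$, and at most $r-s$ of the $v_i$ vanish on it. The number is then at least $(s+1)|Y_1|+rf-(r-s)$. In both cases it exceeds $sn_a$.

\emph{Step 4: passing to a full marking.} The marking $\mathbf m_0$ is balanced. A stationary element for it is diagonal, and since all $v_{ij}\neq0$, it takes scalar values at the $z_i$. By Step 1, $\mathbf m_0$ is regular. Hence $\beta^{-1}(0)$ is smooth at $\mathbf m_0$.

Moving the vector at each $z_i$ from $0$ in the direction $u_i'$ changes $\beta$ by the linear form $\ffi\mapsto\sum_i v_i(\ffi(z_i)u_i')$. By \eqref{delta} this form vanishes on $W$. It therefore lies in the image of $d\beta$ for the basic marking, and can be cancelled by a first order motion of the basic triples. We obtain a tangent vector to $\beta^{-1}(0)$ at $\mathbf m_0$. Choose a smooth curve in $\beta^{-1}(0)$ with this tangent vector, and let $t$ be a corresponding local parameter. Along the curve, the vectors $u_i(t)$ are divisible by $t$, and $u_i(t)/t$ has the value $u_i'$ at $t=0$.

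A general point of the curve is thus a full balanced marking. By openness it is regular and satisfies (U1), (U2) and (U3). We conclude by Lemma \ref{basic} c) and Corollary \ref{recipe}.
\end{proof}

In even degree the split bundle $\GG$ is not semistable, so we smooth in two stages. What follows is valid for all $4\le d\le9$. Put
$$a=\lfloor\tfrac{d-1}2\rfloor,\qquad b=\lceil\tfrac{d-1}2\rceil,\qquad f=f_a+f_b .$$

\begin{lema}\label{ranktwo}
For each $m\geq1$ there are unobstructed $\mu$-stable bundles $\BB_1,\dots,\BB_m$ of rank two and determinant $\OO_X(d-1)$ such that $\Hom(\BB_i,\BB_j\otimes\omega)=0$ for $i\neq j$, and
$$\chi(\BB_i(-1))=\chi(\BB_i(-2))=f,\qquad h^0(\BB_i(-1))\le f,\qquad \dim\Hom(\BB_i,\OO_X(d-2))\le f .$$
\end{lema}
\begin{proof}
Take $r=2m$ and let $\pi$ be a product of $m$ disjoint transpositions. The basic marking is then a direct sum of $m$ markings of $\OO_X(a)\oplus\OO_X(b)$. Each of these is regular: the difference of the diagonal entries of a stationary element has degree $a+b-3$ and vanishes on both sets, so it is zero by \ref{points}(iv). Let $\BB_i$ be the general fibre of a smoothing of the $i$-th marking.

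The direct sum of these smoothings is a smoothing of the whole marking, whose stationary elements form a space of dimension $mp$. By Proposition \ref{fibre} c), the $\BB_i$ are unobstructed and $\Hom(\BB_i,\BB_j\otimes\omega)=0$ for $i\neq j$. The numerical assertions follow from Lemma \ref{basic}, semicontinuity and Proposition \ref{fibre} b).

Suppose that $\BB_i$ contains a line bundle $\LL$ of degree $\geq \frac12d(d-1)$. Since line bundles are rigid, $\LL$ is defined over the original ground field. By semicontinuity it has a nonzero map to the kernel $\JJ_Y(a)\oplus\JJ_{Y'}(b)$ of the marking. So one of the two sets, of level $c$ say, lies on an effective divisor of degree at most $d(c-\frac{d-1}2)$. This bound is negative if $c=\frac d2-1$. Otherwise $c\geq2$ and the bound is $0$ or $c$, which contradicts \ref{points}(v).
\end{proof}

\begin{teo}\label{even}
If $m=1$ or $mf\geq p$, then $X$ carries an unobstructed stable orientable Ulrich bundle of rank $2m$. This covers all even ranks for $d=4,6$, and the even ranks $\geq18$ for $d=8$.
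\end{teo}
\begin{proof}
Let $\GG=\BB_1\oplus\dots\oplus\BB_m$. By Lemma \ref{ranktwo}, an element of $\Phi$ acts on each $\BB_l$ by a section $s_l$ of $\omega$. Mark $mf$ general points $z$ with
$$v_z=\sum_l v_{z,l},\qquad u_z=\sum_l u_{z,l},$$
where $v_{z,l}$ and $u_{z,l}$ are a nonzero covector and a nonzero vector of $\BB_l|_z$ with $v_{z,l}(u_{z,l})=0$. This marking is full and balanced. For a stationary element, the differences $s_l-s_{l'}$ vanish at all the marked points. So the marking is regular if $m=1$ or $mf\geq p$.

The choices of $(v_z,u_z)$ form an irreducible variety that dominates both $(\GG|_z)^\vee$ and $\GG|_z$. Hence a general choice satisfies (U1) and (U2), by the bounds in Lemma \ref{ranktwo}. The $\BB_l$ are $\mu$-stable of equal slope, and they are pairwise nonisomorphic because $p>0$. So a proper saturated subsheaf of the kernel $\FF$ with the same slope is $\FF\cap\GG'$, where $\GG'$ is the sum of $m'<m$ of the $\BB_l$. Its colength in $\GG'$ is $mf>m'f$. This proves (U3), and Corollary \ref{recipe} applies.

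Finally, $(f,p)=(3,1)$, $(5,10)$, $(4,35)$ for $d=4$, $6$, $8$.
\end{proof}

\section{Stable bundles of every even rank}

A direct sum of $m$ Ulrich bundles has $m$ copies of $H^2(\OO_X)$ in its obstruction space. If the summands have rank two, we can avoid all of these by deforming the sum together with an alternating form.

\begin{teo}\label{sympl}
For $4\le d\le9$ and every $m\geq1$, the surface $X$ carries a stable orientable Ulrich bundle of rank $2m$.
\end{teo}
\begin{proof}
Apply the construction of Theorem \ref{even}, in rank two, to each of the bundles $\BB_1,\dots,\BB_m$ separately. We obtain unobstructed stable Ulrich bundles $\EE_1,\dots,\EE_m$ with determinant $\OO_X(d-1)$. Each $\EE_i$ is the general fibre of a deformation of a sheaf with double dual $\BB_i$. By semicontinuity, $\Hom(\EE_i,\EE_j\otimes\omega)=0$ for $i\neq j$. Thus the $\EE_i$ are pairwise nonisomorphic, and $\Ext^2(\EE_i,\EE_j)=0$ for $i\ne j$. By Lemma \ref{chi}, $\dim\Ext^1(\EE_i,\EE_j)=4\kappa>0$.

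The wedge products on the summands give $\EE_0=\bigoplus\EE_i$ a nondegenerate alternating form with values in $\OO_X(d-1)$. The automorphisms preserving this form make up a smooth group scheme over $X$, with Lie algebra
$$\mathfrak s\ \cong\ \bigoplus_i\mathcal End_0(\EE_i)\ \oplus\ \bigoplus_{i<j}\mathcal Hom(\EE_i,\EE_j).$$
Here $\mathcal End_0$ is the kernel of the trace, and a map $\EE_i\to\EE_j$ is embedded in $\mathcal End(\EE_0)$ together with minus its adjoint. First order deformations of $\EE_0$ with its form are classified by $H^1(\mathfrak s)$, and the obstructions lie in $H^2(\mathfrak s)$. Since $\EE_i$ is unobstructed and $H^1(\OO_X)=0$, we have $H^2(\mathcal End_0(\EE_i))=0$. Hence $H^2(\mathfrak s)=0$.

It follows that $\EE_0$ has a deformation whose first order class $\xi$ has a nonzero component in $\Ext^1(\EE_i,\EE_j)$ for all $i\neq j$. Its general fibre $\EE$ is an orientable Ulrich bundle, by semicontinuity.

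Suppose that $\EE$ is not stable. Then it has a nonzero proper subsheaf with the same reduced Hilbert polynomial. The corresponding relative Quot scheme is projective over $k[[t]]$ and has nonempty general fibre. The points of its special fibre are given by partial sums $\EE'$ of the $\EE_i$, and $\Hom(\EE',\EE_0/\EE')=0$. So this Quot scheme is finite and unramified over $k[[t]]$. It is therefore a disjoint union of closed subschemes of $\Spec k[[t]]$, one of which must be all of $\Spec k[[t]]$. In particular some proper nonzero partial sum $\EE'$ lifts to first order. This means that the image of $\xi$ in $\Ext^1(\EE',\EE_0/\EE')$ is zero, contrary to the choice of $\xi$.
\end{proof}

We can now assemble the result announced in the introduction.

\begin{teo}\label{mainteo}
Let $X\subset\PP^3$ be a nonsingular surface of degree $3\le d\le9$ over an algebraically closed field, and let $r\geq2$ with $r(d-1)$ even. If $d=9$, assume that $r$ is even or $r\geq29$. Then $X$ carries $\mu$-stable orientable Ulrich bundles of rank $r$.

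If moreover $d\le7$, or $r=2$, or $d=8$ and $r\geq18$, or $d=9$ and $r\geq29$, then the unobstructed ones form a nonempty smooth open subset of $M^s_X(r;c_1,c_2)$ of dimension
$$\frac{d(d^2-1)}{12}\,r^2-(r^2-1)\left(1+\binom{d-1}3\right).$$
\end{teo}
\begin{proof}
The case $d=3$ is \cite[5.7]{CH1}; see also \cite[1.1]{CH2}. Let $d\geq4$. Stable bundles exist by Theorem \ref{sympl} if $r$ is even, and by Theorem \ref{odd} if $r$ is odd. Being Ulrich, they are $\mu$-stable. In the cases listed in the second assertion, Theorems \ref{odd} and \ref{even} give unobstructed ones. The Ulrich condition and unobstructedness are open. At each point of the resulting open set the moduli space is smooth, and by \eqref{dim} and Lemma \ref{chi} its dimension is $\kappa r^2+p+1$.
\end{proof}

\begin{cor}
Let $X\subset\PP^3$ be a nonsingular surface of degree $3\le d\le 8$, and let $r\geq1$. The following are equivalent:
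\begin{itemize}
\item[(i)] $X$ carries an orientable Ulrich bundle of rank $r$;
\item[(ii)] $X$ carries a $\mu$-stable orientable Ulrich bundle of rank $r$;
\item[(iii)] $r\geq2$ and $r(d-1)$ is even.
\end{itemize}
If $\Pic X=\ZZ H$, these are the ranks of all the Ulrich bundles on $X$.
\end{cor}
\begin{proof}
Only (i) $\Rightarrow$ (iii) remains to be shown. The parity condition follows from Lemma \ref{chi}, and no sheaf $\OO_X(n)$ has a linear resolution.
\end{proof}

\end{document}
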